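\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sym}{sym}

\begin{document}

\title[Compact Poisson transversals and periodic tilings]{Compact Poisson transversals in duals of Lie algebras and periodic tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frejlich and M\u{a}rcu\c{t} asked for a Lie-theoretic characterisation of the real Lie algebras whose dual contains a compact Poisson transversal. We prove that no such characterisation can be effective.

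To each finite set of Wang tiles we attach a completely solvable Lie algebra of index $3$ with rational structure constants. Its dual contains a compact Poisson transversal if and only if the tiles admit a periodic tiling of the plane. The existence problem is therefore undecidable.

The main tool is a theorem that realises orbit spaces of triangular polynomial actions inside spaces of coadjoint orbits. It also yields Lie algebras $\g_n$, $n\geq 2$, for which a compact Poisson transversal exists exactly when $n\in\{2,4,8\}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Poisson transversal is a submanifold of a Poisson manifold that meets every symplectic leaf transversally and symplectically. Small transversals carry the transverse structure in Weinstein's splitting theorem \cite{We}. Frejlich and M\u{a}rcu\c{t} proved a normal form theorem around arbitrary Poisson transversals \cite{FM1}, and then began the study of the compact ones \cite{FM2}.

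The first Poisson manifolds on which to test such a theory are the duals of Lie algebras. In \cite[Example 1]{FM2}, Frejlich and M\u{a}rcu\c{t} pose the problem of characterising, in Lie-theoretic terms, the Lie algebras $\g$ for which $\g^*$ contains a compact Poisson transversal. We show that this problem has no algorithmic solution.

\subsubsection*{Known cases}
A point in an open coadjoint orbit is a compact Poisson transversal. Frejlich and M\u{a}rcu\c{t} solve the problem in dimension $3$: a compact transversal exists exactly when $\g=\R\ltimes_A\R^2$ and the eigenvalues of $A$ have nonzero real parts of the same sign. They also prove that compact transversals in unimodular Poisson manifolds are nontrivial in homology. This excludes compact transversals of positive dimension when $\g$ is unimodular. We know of no further results on the problem.

These cases suggest a criterion in terms of weights. We give such criteria for two families of arbitrary dimension in Proposition \ref{prop:families}. The general situation is different.

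\subsubsection*{Tilings}
A \textbf{tile set} is a nonempty finite set $\T$ with two relations $R_1,R_2\subseteq\T\times\T$. A \textbf{tiling} is a map $\tau\colon\Z^2\to\T$ such that
\[
(\tau(i,j),\tau(i+1,j))\in R_1,\qquad (\tau(i,j),\tau(i,j+1))\in R_2
\]
for all $i,j$. It is \textbf{periodic} if it is invariant under $N\Z^2$ for some $N\geq1$. For Wang tiles, $R_1$ and $R_2$ say that adjacent edges have the same colour.

\begin{theorem}\label{thm:main}
From a tile set $\T$ one can compute the rational structure constants of a completely solvable Lie algebra $\g_\T$ of index $3$ with the following property: $\g_\T^*$ contains a compact Poisson transversal if and only if $\T$ admits a periodic tiling.

Consequently, no algorithm decides from rational structure constants whether the dual of a Lie algebra contains a compact Poisson transversal.
\end{theorem}

The statement concerns all smooth compact transversals, of any dimension and in any position.

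\subsubsection*{Non-separated orbit spaces}
We build $\g_\T$ so that an open part of its space of coadjoint orbits is a non-Hausdorff $3$-manifold, with a local diffeomorphism to a closed $3$-manifold $Z$. Over certain surfaces in $Z$ there are several inseparable sheets, which are labelled by tiles. Every compact Poisson transversal is a finite covering of $Z$. It has to select one label over each of these surfaces, and the selected labels form a periodic tiling.

Several ingredients have a history. The manifold $Z$ is a real moment-angle manifold \cite{BP}. Multiple sheets are produced as in the quotient presentations of toric prevarieties \cite{AH}. Pairs of sheets are kept apart by a real version of Jouanolou's device \cite{Jo}, and signs are tested by a variant of the additive group actions on Danielewski surfaces (see \cite{Fi}). The description of periodic tilings by closed surfaces in a branched surface is used in \cite{CGG}. Our passage from polynomial to affine vector fields is in the spirit of Higman's linearisation of polynomial matrices \cite{Hi}.

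\subsection*{Outline and main results}
\paragraph{\textbf{Section \ref{sec:background}}}
We prove a maximum principle for compact Poisson transversals, and we compare transversals in the dual of a semidirect product with transversals to the underlying linear action.

\paragraph{\textbf{Section \ref{sec:triangular}}}
We prove the realisation theorem, Theorem \ref{thm:realisation}. As a first application, we relate compact Poisson transversals to parallelisations of spheres.

\paragraph{\textbf{Section \ref{sec:tiles}}}
We attach a triangular action to a tile set, and show that it has a closed transversal exactly when there is a periodic tiling.

\paragraph{\textbf{Section \ref{sec:undecidable}}}
We deduce Theorem \ref{thm:main} and discuss its consequences.

\paragraph{\textbf{Appendix}}
The appendix contains the proof of the linearisation lemma.

\subsection*{Notation and conventions}
Lie algebras and vector spaces are real and finite-dimensional, unless stated otherwise. Manifolds are smooth, Hausdorff and without boundary. Transversals are nonempty. The index of $\g$ is the least codimension of a coadjoint orbit, and $\g$ is completely solvable if it has a complete flag of ideals. We regard elements of $\g$ as linear functions on $\g^*$, with $\{\xi,\eta\}=[\xi,\eta]$. The Hamiltonian vector field of a function $f$ is $\{f,\cdot\}$.

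\section{Background and definitions on transversals and linear actions}\label{sec:background}

This section contains one obstruction to compact Poisson transversals and one way of constructing them.

\subsection{Poisson transversals}
An embedded submanifold $X$ of a Poisson manifold $(M,\pi)$ is a \textbf{Poisson transversal} if $TM|_X=TX\oplus\pi^\sharp(TX^\circ)$. Equivalently, $X$ is transverse to each symplectic leaf and intersects it in a symplectic submanifold \cite{FM1}. In particular, a submanifold whose tangent spaces are complementary to those of the leaves is a Poisson transversal.

Let $G$ be a connected Lie group with Lie algebra $\g$. A subset of $\g^*$, or a function on it, is $G$-invariant if and only if it is invariant under the Hamiltonian flows of all elements of $\g$. Local maxima below are not assumed to be strict.

\begin{lemma}\label{lem:max}
Let $X\subseteq\g^*$ be a Poisson transversal, and let $S\subseteq\g^*$ be an invariant subset such that $X\cap S$ is compact. If $S$ carries a continuous invariant function $f$ without local maxima, then $X\cap S=\emptyset$.
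\end{lemma}

\begin{proof}
The action map $G\times X\to\g^*$ is a submersion, so $GX$ is open. Hence $G(X\cap S)=GX\cap S$ is open in $S$. A maximum point of $f$ on $X\cap S$ would be a maximum point of $f$ on this open set.
\end{proof}

\subsection{Lie algebras of vector fields}
A space $\h$ of vector fields on a manifold $U$ \textbf{frames} a subbundle $D\subseteq TU$ if evaluation is an isomorphism $\h\to D_u$ for each $u\in U$.

\begin{definition}
Let $\h$ be a Lie algebra of vector fields on a nonempty manifold $U$. The pair $(U,\h)$ is \textbf{fibred of corank $r$} if there is a submersion $\Phi$ from $U$ to an $r$-dimensional manifold such that $\h$ frames $\ker T\Phi$.

A \textbf{closed transversal} of such a pair is a smooth map $\iota\colon Y\to U$, with $Y$ a compact manifold, such that $\Phi\circ\iota$ is a local diffeomorphism.
\end{definition}

The last condition says that $T\iota$ maps $TY$ isomorphically to a complement of $\h$. It does not depend on $\Phi$.

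\begin{definition}
An \textbf{extension} $q\colon(U',\h')\to(U,\h)$ consists of a submersion $q\colon U'\to U$ and a linear surjection $\h'\to\h$ such that
\begin{enumerate}
\item each element of $\h'$ is $q$-related to its image in $\h$, and
\item the kernel of $\h'\to\h$ frames $\ker Tq$.
\end{enumerate}
It is \textbf{split} if $q$ has a smooth section.
\end{definition}

Extensions and split extensions can be composed, and restricted over open subsets of $U$.

\begin{lemma}\label{lem:ext}
Let $q\colon(U',\h')\to(U,\h)$ be an extension. If $(U,\h)$ is fibred by $\Phi$, then $(U',\h')$ is fibred by $\Phi\circ q$. If moreover $q$ is split, then the same compact manifolds occur as closed transversals of the two pairs.
\end{lemma}

\begin{proof}
Evaluation at $u'\in U'$ maps the exact sequence $0\to\ker(\h'\to\h)\to\h'\to\h\to0$ to the exact sequence
\[
0\to\ker T_{u'}q\to\ker T_{u'}(\Phi\circ q)\to\ker T_{q(u')}\Phi\to0.
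\]
It is bijective on the outer terms, and hence on the middle term. For the second claim, compose a closed transversal with $q$ or with a section of $q$.
\end{proof}

\subsection{Semidirect products}
Let $\h$ be a Lie algebra of linear vector fields on a vector space $V$. Let $\g=\h\ltimes V^*$, where $V^*$ is an abelian ideal and $[\xi,\ell]=\xi(\ell)$. Then $\g^*=\h^*\times V$, with projection $\pr\colon\g^*\to V$.

The Hamiltonian vector field of $\xi\in\h$ is $\pr$-related to $\xi$. That of $\ell\in V^*$ is vertical, and its value at $(\mu,v)$ is the covector $\xi\mapsto-\ell(\xi(v))$. If evaluation $\h\to V$ at $v$ is injective, these covectors span $\h^*$. The coadjoint orbit $\mathcal O$ through $(\mu,v)$ then has tangent space
\begin{equation}\label{eq:tangent}
T_{(\mu,v)}\mathcal O=\h^*\times\{\xi(v)\mid\xi\in\h\}.
\end{equation}

\begin{lemma}\label{lem:semidirect}
Let $U\subseteq V$ be open, and assume that $(U,\h)$ is fibred of corank $r$. Then:
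\begin{enumerate}
\item $\g$ has index $r$.
\item If $X\subseteq\h^*\times U$ is a compact Poisson transversal, then $\pr|_X$ is a closed transversal of $(U,\h)$.
\item If $\dim\h>2r$ and $\iota\colon Y\to U$ is a closed transversal, then $Y$ embeds in $\g^*$ as a Poisson transversal.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:tangent}, the symplectic leaves of the open set $\h^*\times U$ are the connected components of the fibres of $\Phi\circ\pr$. They have codimension $r$. Since the least codimension of an orbit is attained on a dense set, (1) follows.

For (2), let $E$ be the Euler vector field of the factor $\h^*$. It is tangent to these leaves. If $\h$ has weight $1$ and $V^*$ has weight $0$, then the bracket of $\g$ has weight $-1$. Thus $\mathcal L_E\pi=-\pi$, and the symplectic form $\omega$ of each leaf satisfies $\omega=\mathcal L_E\omega=d\,i_E\omega$.

As $X$ is transverse to the leaves, $\Phi\circ\pr|_X$ is a submersion. The components of its fibres are compact symplectic submanifolds of exact symplectic manifolds. By Stokes' theorem they are points. So $\Phi\circ\pr|_X$ is a local diffeomorphism.

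For (3), Whitney's theorem gives an embedding $e\colon Y\to\h^*$. By \eqref{eq:tangent}, the image of $(e,\iota)$ is complementary to the coadjoint orbits.
\end{proof}

\subsection{Two families with a criterion in terms of weights}
The following proposition is not needed later. Its first part extends the computation in \cite[Example 1]{FM2} to all dimensions. Compare also \cite{GKT}, on compact open sets in unitary duals of such semidirect products.

\begin{proposition}\label{prop:families}
Let $n\geq1$.
\begin{enumerate}
\item The dual of $\R\ltimes_A\R^n$ contains a compact Poisson transversal if and only if the real parts of the eigenvalues of $A$ are all positive or all negative.
\item Let an abelian Lie algebra $\lie a$ act diagonally on $\R^n$ with weights $\chi_1,\dots,\chi_n$. The dual of $\lie a\ltimes\R^n$ contains a compact Poisson transversal if and only if the $\chi_i$ span $\lie a^*$ and are all positive on some element of $\lie a$.
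\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the condition fails. Then there are eigenvectors $\ell_1,\dots,\ell_k\in\g\otimes\mathbb C$ of the adjoint action, with $k\geq1$ and weights $\lambda_i$, and numbers $c_i>0$, such that $\sum c_i\operatorname{Re}\lambda_i=0$. In (1), take one or two eigenvectors of $A$. In (2), take a central element of $\lie a$ if the weights do not span, and otherwise use that $0$ lies in their convex hull.

The function $f=\prod|\ell_i|^{c_i}$ on $\g^*$ is invariant, homogeneous of positive degree, and positive on a dense set. It has no local maximum, so Lemma \ref{lem:max} applies with $S=\g^*$.

Conversely, by \eqref{eq:tangent} it suffices to find a compact submanifold $Y$ of $(\R^n)^*$ along which the action frames a complement to $TY$. In (1), take a level set of a positive definite quadratic Lyapunov function.

In (2), choose $\theta\in\sum\R_{>0}\chi_i$ outside all proper subspaces spanned by weights, and let $Y=\{x\mid\sum x_i^2\chi_i=\theta\}$. This set is compact and nonempty. At $x\in Y$, the derivative of $\sum x_i^2\chi_i$ along the action is, up to sign, the bilinear form $2\sum x_i^2\chi_i\otimes\chi_i$ on $\lie a$. This form is definite by the choice of $\theta$, so $Y$ has the required properties.
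\end{proof}

\section{Triangular actions and coadjoint orbits}\label{sec:triangular}

Lemma \ref{lem:semidirect} applies only to linear actions, and only to transversals that lie over $U$. Here we remove both restrictions.

\subsection{Linearisation}
\begin{definition}
Let $V$ be a vector space, and let $x_1,\dots,x_n$ be the coordinates on $\R^n$. A Lie algebra $\h$ of vector fields on $V\times\R^n$ is \textbf{triangular over $V$} if each $\xi\in\h$ projects to an affine vector field on $V$, and
\[
\xi(x_i)=\lambda_i(\xi)\,x_i+c_i(\xi),
\]
where $\lambda_i(\xi)\in\R$ and $c_i(\xi)$ is a polynomial function of $(v,x_1,\dots,x_{i-1})$. If $V=0$, we call $\h$ \textbf{triangular}.
\end{definition}

\begin{lemma}\label{lem:linearise}
Let $\h$ be triangular over $V$ on $V\times\R^n$, with $n\geq1$. Then there is a split extension
\[
q\colon(V'\times\R^{n-1},\h')\to(V\times\R^n,\h)
\]
in which $\h'$ is triangular over the vector space $V'$. Moreover:
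\begin{enumerate}
\item If $V\neq0$, then $\dim\h'$ can be taken arbitrarily large.
\item If $\h$ is triangular in some linear coordinates on $V$ followed by the $x_i$, then the same holds for $\h'$.
\item From a basis of $\h$ with rational coefficients one can compute such a basis of $\h'$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}. It replaces $x_1$ by a noncommutative polynomial whose value at $v$ is $x_1$.

\subsection{The realisation theorem}
A polynomial $F$ is \textbf{semi-invariant} under $\h$ if $\xi(F)\in\R F$ for all $\xi\in\h$.

\begin{theorem}\label{thm:realisation}
Let $\h$ be triangular over $V$ on $M=V\times\R^n$, and let $F$ be a semi-invariant polynomial. Put $U=\{F\neq0\}$, and assume that $(U,\h)$ is fibred of corank $r$.

Then there is a Lie algebra $\g$ of index $r$ such that a compact manifold embeds in $\g^*$ as a Poisson transversal if and only if it is the domain of a closed transversal of $(U,\h)$.

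If $V=0$, then $\g$ is completely solvable. If $F$ and a basis of $\h$ are given with rational coefficients, then rational structure constants of $\g$ can be computed.
\end{theorem}

\begin{proof}
We enlarge the action three times.

First, add a last coordinate $w$. Extend the elements of $\h$ by $\xi(w)=0$, and put $\h_1=\h\oplus\R\,F\partial_w$. Since $F$ is semi-invariant, this is a Lie algebra. It is triangular over $V$, and the projection $(U\times\R,\h_1)\to(U,\h)$ is a split extension.

Second, apply Lemma \ref{lem:linearise} $n+1$ times. This gives a Lie algebra $\h_2$ of affine vector fields on a vector space $V_2$, and a split extension
\[
q\colon(V_2,\h_2)\to(M\times\R,\h_1).
\]
By part (1) of the lemma we can arrange that $\dim\h_2>2r$.

Third, let $V_3=\R\times V_2\times\R$, with points $(t,v,t')$. Lift each affine vector field $v\mapsto Av+b$ in $\h_2$ to the linear vector field $(t,v,t')\mapsto(0,Av+tb,0)$. This lift preserves brackets. Let $\h_3$ be spanned by the lifts and by
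\[
E_0\colon(t,v,t')\mapsto(t,v,0),\qquad E_1=t\,\partial_{t'}.
\]
These two fields commute with the lifts, and $[E_0,E_1]=E_1$. So $\h_3$ is a Lie algebra of linear vector fields. The map $p(t,v,t')=v/t$ defines a split extension $(\{t\neq0\},\h_3)\to(V_2,\h_2)$.

Set $\g=\h_3\ltimes V_3^*$ and $U_3=(q\circ p)^{-1}(U\times\R)$. By Lemma \ref{lem:ext}, $(U_3,\h_3)$ is fibred of corank $r$, and its closed transversals have the same domains as those of $(U,\h)$. By Lemma \ref{lem:semidirect}, it remains to show that every compact Poisson transversal $X\subseteq\g^*$ lies in $\h_3^*\times U_3$.

The hyperplane $S_1=\{t=0\}$ of $\g^*$ is invariant. On it, $t'$ is an invariant function without local maxima. So $X\subseteq\{t\neq0\}$ by Lemma \ref{lem:max}.

On the invariant open set $\{t\neq0\}\subseteq\g^*$, consider the submersion $Q=q\circ p\circ\pr$ to $M\times\R$. The Hamiltonian vector field $\zeta$ of any element of $\g$ is $Q$-related to an element of $\h_1$. Hence both $\zeta(F\circ Q)$ and $\zeta(w\circ Q)$ are constant multiples of $F\circ Q$. It follows that
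\[
S_2=Q^{-1}(\{F=0\}\times\R)
\]
is invariant, and that $w\circ Q$ is an invariant function on $S_2$. This function has no local maximum on $S_2$, because $Q$ is open. As $S_2$ is closed in $\{t\neq0\}$, the set $X\cap S_2$ is compact. By Lemma \ref{lem:max} it is empty, so $X\subseteq\h_3^*\times U_3$.

If $V=0$, then $\h_2$ is triangular by part (2) of Lemma \ref{lem:linearise}. So $\h_3$ consists of triangular matrices in the coordinates $(t,v,t')$. Then $V_3^*$ has a complete invariant flag and $\h_3$ has a complete flag of ideals, so $\g$ is completely solvable. All three steps are effective over $\mathbb Q$.
\end{proof}

\subsection{Example: parallelisable spheres}
\begin{corollary}\label{cor:spheres}
For each $n\geq2$ there is a Lie algebra $\g_n$ of index $n-1$ whose compact Poisson transversals are finite coverings of $S^{n-1}$. Such a transversal exists if and only if $n\in\{2,4,8\}$.
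\end{corollary}

\begin{proof}
Let $V$ be the space of real $n\times n$ matrices. Let $\h$ consist of the vector fields $C\mapsto CA$ with $Ae_1\in\R e_1$, and let $F=\det$. The pair $(\mathrm{GL}_n(\R),\h)$ is fibred by $\Phi(C)=Ce_1/|Ce_1|\in S^{n-1}$. Let $\g_n$ be the Lie algebra given by Theorem \ref{thm:realisation}.

For $n=2$, the circle $\mathrm{SO}(2)$ is a closed transversal. For $n\geq3$ the sphere is simply connected, so a closed transversal exists if and only if $\Phi$ has a section. This means that $S^{n-1}$ is parallelisable, which holds exactly for $n=4$ and $n=8$ \cite{BM,Ke}.
\end{proof}

\section{Tile sets and triangular actions}\label{sec:tiles}

Throughout this section $(\T,R_1,R_2)$ is a fixed tile set. We first describe the manifold $Z$, which does not depend on $\T$.

\subsection{A polytope and its moment-angle manifold}
Let $J$ be the set of the ten symbols $a_k,b_k,c_k,f_{kl}$ with $k,l\in\{0,1\}$. For $p=(p_1,p_2,p_3)\in\R^3$ put
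\begin{gather*}
\ell_{a_k}=1+(-1)^kp_1,\qquad \ell_{b_k}=1+(-1)^kp_2,\qquad \ell_{c_0}=2p_3-1,\qquad \ell_{c_1}=3-p_3,\\
\ell_{f_{kl}}=p_3-(-1)^kp_1-(-1)^lp_2.
\end{gather*}
The inequalities $\ell_m\geq0$, $m\in J$, define the polytope
\[
P=\{p\mid |p_1|\leq1,\ |p_2|\leq1,\ \max(\tfrac12,|p_1|+|p_2|)\leq p_3\leq3\}.
\]
We identify $m\in J$ with the facet $P\cap\{\ell_m=0\}$. The sixteen vertices are
\[
(\pm\tfrac12,0,\tfrac12),\ (0,\pm\tfrac12,\tfrac12),\ (\pm1,0,1),\ (0,\pm1,1),\ (\pm1,\pm1,2),\ (\pm1,\pm1,3).
\]
Each lies on exactly three facets, so $P$ is simple. Since $p_3\geq|p_1|+|p_2|$ on $P$, we have
\begin{equation}\label{eq:facet}
(-1)^kp_1\geq0\quad\text{and}\quad(-1)^lp_2\geq0\qquad\text{on the facet } f_{kl}.
\end{equation}
In particular, $f_{kl}$ is disjoint from $a_k$ and from $b_l$.

Let
\[
Z=\{z\in\R^J\mid \text{there is } p\in P \text{ with } z_m^2=\ell_m(p)\text{ for all } m\in J\}.
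\]
Let $\lie t$ be the space of those $\kappa\in\R^J$ for which the function $\sum\kappa_m\ell_m$ is a constant, which we call $c(\kappa)$. We identify $\kappa$ with the vector field $\sum\kappa_mz_m\partial_{z_m}$ on $\R^J$. Finally put
\[
F_0=\sum_{p\text{ vertex of }P}\ \prod_{m\in J}z_m^{4\ell_m(p)},\qquad W=\{F_0\neq0\}.
\]
All exponents here are even nonnegative integers. So $z\in W$ if and only if the facets $m$ with $z_m=0$ have a common point in $P$. In particular $Z\subseteq W$. Also $\kappa(F_0)=4c(\kappa)F_0$ for $\kappa\in\lie t$.

The next lemma is standard (see \cite{BP}). We include the proof for completeness.

\begin{lemma}\label{lem:Z}
The set $Z$ is a compact connected $3$-manifold, and $0$ is a regular value of each $z_m|_Z$. The pair $(W,\lie t)$ is fibred by a retraction $\rho\colon W\to Z$, which multiplies each coordinate by a positive function.
\end{lemma}

\begin{proof}
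For $z\in W$ consider the function $\psi_z(\kappa)=\frac12\sum z_m^2e^{2\kappa_m}-c(\kappa)$ on $\lie t$. A point $\kappa$ is critical if and only if the vector $(z_m^2e^{2\kappa_m}-\ell_m(0))_m$ is orthogonal to $\lie t$. By the definition of $\lie t$, this means that $e^\kappa z:=(e^{\kappa_m}z_m)_m$ lies in $Z$.

Let $I=\{m\mid z_m=0\}$. As $P$ is simple, there is $p\in P$ with $\ell_m(p)=0$ exactly for $m\in I$, and the linear parts of the $\ell_m$ with $m\in I$ are independent. So $\kappa\mapsto(\kappa_m)_{m\notin I}$ is injective on $\lie t$, and
\[
\psi_z(\kappa)=\sum_{m\notin I}\left(\tfrac12z_m^2e^{2\kappa_m}-\ell_m(p)\kappa_m\right).
\]
This function tends to $+\infty$ at infinity and has positive definite Hessian. Hence it has a unique critical point $\kappa(z)$, which depends smoothly on $z$.

We have $\kappa(e^{\kappa'}z)=\kappa(z)-\kappa'$. Therefore $z\mapsto\kappa(z)$ is a submersion with zero set $Z$, and $(\kappa,z)\mapsto e^\kappa z$ is a diffeomorphism $\lie t\times Z\to W$. Since $\dim\lie t=7$, we get $\dim Z=3$. Let $\rho$ be the projection to $Z$. At a point of $Z$ with $z_m=0$, the form $dz_m$ vanishes on $\lie t$, so it does not vanish on $TZ$.

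Finally, $Z\cap\R_{\geq0}^J$ is homeomorphic to $P$, and $Z$ is the union of its images under sign changes. Two such images meet if they differ by a single sign. So $Z$ is compact and connected.
\end{proof}

Since $\ell_{a_0}+\ell_{a_1}=\ell_{b_0}+\ell_{b_1}=2$, there is a smooth map $(\theta_1,\theta_2)\colon Z\to\R^2/4\Z^2$ with
\[
(z_{a_0},z_{a_1})=\sqrt2\left(\cos\tfrac{\pi\theta_1}2,\sin\tfrac{\pi\theta_1}2\right),\qquad
(z_{b_0},z_{b_1})=\sqrt2\left(\cos\tfrac{\pi\theta_2}2,\sin\tfrac{\pi\theta_2}2\right).
\]
Then $p_1=\cos\pi\theta_1$ and $p_2=\cos\pi\theta_2$. For $i\in\Z$ and $k\in\{0,1\}$ we have
\begin{equation}\label{eq:angle}
\sqrt2\cos\tfrac{\pi(\theta_1-i)}2=
\begin{cases}
\ z_{a_k}&\text{if } i\equiv k \bmod 4,\\
-z_{a_k}&\text{if } i\equiv k+2 \bmod 4,
\end{cases}
\end{equation}
and the same holds with $\theta_2$ and $b_k$.

\subsection{The action defined by a tile set}
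A \textbf{label} is an element $\alpha=(t,i,j)$ of $\Lambda=\T\times\Z/4\times\Z/4$. It \textbf{lies over} the facet $f_{kl}$ with $(k,l)\equiv(i,j)\bmod2$. An unordered pair of distinct labels is \textbf{forbidden} in the following cases:
\begin{enumerate}
\item[(F0)] both labels lie over the same facet;
\item[(F1)] it is $\{(t,i,j),(t',i+1,j)\}$ with $(t,t')\notin R_1$;
\item[(F2)] it is $\{(t,i,j),(t',i,j+1)\}$ with $(t,t')\notin R_2$.
\end{enumerate}
Let $\Sigma=\{a_0,a_1,b_0,b_1\}$. For $s\in\Sigma$ define sets $\Lambda_s^\pm$ of labels $(t,i,j)$ by
\[
\Lambda^+_{a_k}=\{i=k\},\quad \Lambda^-_{a_k}=\{i=k+2\},\quad
\Lambda^+_{b_k}=\{j=k\},\quad \Lambda^-_{b_k}=\{j=k+2\}.
\]
By \eqref{eq:facet}, every label in $\Lambda_s^\pm$ lies over a facet that is disjoint from $s$.

Let $M$ be the vector space with the following coordinates, in this order:
\begin{itemize}
\item $z_{c_0}$, $z_{c_1}$, and $x_\alpha$ for $\alpha\in\Lambda$;
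\item two coordinates $e_{\alpha\beta},e_{\beta\alpha}$ for each forbidden pair $\{\alpha,\beta\}$;
\item three coordinates $v_s^+,v_s^-,w_s$ for each $s\in\Sigma$.
\end{itemize}
Put $g_s^\pm=\prod_{\alpha\in\Lambda_s^\pm}x_\alpha$. Define $\Psi\colon M\to\R^J$ by the components $z_{c_0}$, $z_{c_1}$ and
\begin{equation}\label{eq:Psi}
z_{f_{kl}}=\prod_{\alpha\text{ over }f_{kl}}x_\alpha,\qquad
z_s=(g_s^-v_s^+)^2-(g_s^+v_s^-)^2+g_s^+g_s^-w_s\quad(s\in\Sigma).
\end{equation}
Finally put
\[
\eta_{\alpha\beta}=x_\alpha e_{\alpha\beta}+x_\beta e_{\beta\alpha},\qquad
F=(F_0\circ\Psi)\prod_{\{\alpha,\beta\}\text{ forbidden}}\eta_{\alpha\beta},\qquad U=\{F\neq0\}.
\]

\begin{lemma}\label{lem:rules}
The following hold at each point of $U$.
\begin{enumerate}
\item If $\{\alpha,\beta\}$ is forbidden, then $x_\alpha$ and $x_\beta$ do not both vanish.
\item If $g_s^+=0$ then $z_s>0$, and if $g_s^-=0$ then $z_s<0$.
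\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $\eta_{\alpha\beta}\neq0$. If $g_s^\pm=0$, then $z_f=0$ for a facet $f$ disjoint from $s$. Since $\Psi(U)\subseteq W$, this forces $z_s\neq0$. Its sign is then given by \eqref{eq:Psi}.
\end{proof}

We define three families of vector fields on $M$.

\smallskip\noindent\textbf{(V1)} For each forbidden pair, take
\[
x_\beta\partial_{e_{\alpha\beta}}-x_\alpha\partial_{e_{\beta\alpha}}
\qquad\text{and}\qquad
e_{\alpha\beta}\partial_{e_{\alpha\beta}}+e_{\beta\alpha}\partial_{e_{\beta\alpha}}.
\]

\noindent\textbf{(V2)} For each $s\in\Sigma$, take
\[
u_s^+=g_s^+\partial_{v_s^+}-2g_s^-v_s^+\partial_{w_s}
\qquad\text{and}\qquad
u_s^-=g_s^-\partial_{v_s^-}+2g_s^+v_s^-\partial_{w_s}.
\]

\noindent\textbf{(V3)} Let $\kappa\in\lie t$ and $\mu\in\R^\Lambda$ satisfy $\kappa_{f_{kl}}=\sum_{\alpha\text{ over }f_{kl}}\mu_\alpha$ for all $k,l$. Put $\mu_s^\pm=\sum_{\alpha\in\Lambda_s^\pm}\mu_\alpha$. Take the diagonal linear vector field $\delta_{\kappa,\mu}$ with the following weights:
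\[
\begin{array}{c|ccccc}
\text{coordinate}&z_{c_k}&x_\alpha&e_{\alpha\beta}&v_s^\pm&w_s\\ \hline
\text{weight}&\kappa_{c_k}&\mu_\alpha&-\mu_\alpha&\frac12\kappa_s-\mu_s^\mp&\kappa_s-\mu_s^+-\mu_s^-
\end{array}
\]
Let $\h$ be the span of all these vector fields.

\begin{proposition}\label{prop:action}
The space $\h$ is a triangular Lie algebra, and $F$ is semi-invariant. The pair $(U,\h)$ is fibred of corank $3$ by $\Phi=\rho\circ\Psi\colon U\to Z$.
\end{proposition}

\begin{proof}
Each field has triangular form. The bracket of the two fields in (V1) attached to one forbidden pair is the first of them. All other brackets among the fields in (V1) and (V2) vanish.

The fields $\delta_{\kappa,\mu}$ commute with each other. The two fields in (V1) are eigenvectors of $[\delta_{\kappa,\mu},\cdot]$ with eigenvalues $\mu_\alpha+\mu_\beta$ and $0$. The fields $u_s^\pm$ are eigenvectors with eigenvalue $\mu_s^++\mu_s^--\frac12\kappa_s$. So $\h$ is a Lie algebra.

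The fields in (V1) and (V2) annihilate all components of $\Psi$, and $\delta_{\kappa,\mu}$ is $\Psi$-related to $\kappa$. Thus $F_0\circ\Psi$ is semi-invariant. So is each $\eta_{\alpha\beta}$, and hence so is $F$.

The resulting map $\h\to\lie t$ is surjective. By Lemmas \ref{lem:ext} and \ref{lem:Z}, it suffices to show that $\Psi\colon(U,\h)\to(W,\lie t)$ is an extension. Write $\Psi=\Psi_1\circ\Psi_2$. Here $\Psi_2$ has the components $x_\alpha$, $z_{c_k}$ and $z_s$, and $\Psi_1$ multiplies together the $x_\alpha$ over each facet.

We claim that, at a point of $U$, the map $\Psi_2$ is a submersion, and that the fields in (V1) and (V2) form a basis of $\ker T\Psi_2$. This can be checked separately in each group of coordinates, with the $x_\alpha$ and $z_{c_k}$ fixed.

In the plane $(e_{\alpha\beta},e_{\beta\alpha})$, the two fields in (V1) have determinant $\eta_{\alpha\beta}\neq0$. In the space $(v_s^+,v_s^-,w_s)$, we need that $dz_s\neq0$ and that $u_s^+,u_s^-$ are independent. Both are clear if $g_s^+g_s^-\neq0$. If $g_s^+=0$, then $g_s^-v_s^+\neq0$ by Lemma \ref{lem:rules}. So $\partial z_s/\partial v_s^+\neq0$, and $u_s^+$ and $u_s^-$ are nonzero multiples of $\partial_{w_s}$ and $\partial_{v_s^-}$. The case $g_s^-=0$ is symmetric. This proves the claim.

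By (F0), at most one $x_\alpha$ over each facet vanishes. Hence $\Psi_1$ is a submersion along $\Psi_2(U)$. There, $\ker T\Psi_1$ is framed by the fields $\sum\mu_\alpha x_\alpha\partial_{x_\alpha}$ for which the $\mu_\alpha$ over each facet sum to zero. These are the projections of the fields $\delta_{0,\mu}$.

Therefore $\Psi$ is a submersion on $U$, and the kernel of $\h\to\lie t$ frames $\ker T\Psi$.
\end{proof}

\subsection{Closed transversals and periodic tilings}
\begin{theorem}\label{thm:tilings}
The pair $(U,\h)$ has a closed transversal if and only if $\T$ admits a periodic tiling.
\end{theorem}

\begin{proof}
Suppose first that $\iota\colon Y\to U$ is a closed transversal. Then $\Phi\circ\iota\colon Y\to Z$ is a finite covering.

Define a continuous map $\sigma\colon\R^2\to Z$ as follows. The point $\sigma(\theta_1,\theta_2)$ has angles $(\theta_1,\theta_2)$, it lies over the point $p\in P$ with
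\[
p_1=\cos\pi\theta_1,\qquad p_2=\cos\pi\theta_2,\qquad p_3=\max(\tfrac12,|p_1|+|p_2|),
\]
and its coordinates $z_m$ with $m\notin\Sigma$ are nonnegative.

The map $\sigma$ is $4\Z^2$-periodic. It has finitely many lifts to $Y$, and $4\Z^2$ permutes them. So there is a lift $\tilde\sigma$ that is $N\Z^2$-periodic for some positive multiple $N$ of $4$. Put $\gamma=\iota\circ\tilde\sigma\colon\R^2\to U$. By Lemma \ref{lem:Z}, the coordinates of $\Psi\circ\gamma$ and of $\sigma$ have the same zeros and the same signs.

Let $(i,j)\in\Z^2$, and let $f=f_{kl}$ with $(k,l)\equiv(i,j)\bmod2$. Consider the cross
\[
C_{ij}=\left([i-\tfrac12,i+\tfrac12]\times\{j\}\right)\cup\left(\{i\}\times[j-\tfrac12,j+\tfrac12]\right).
\]
On $C_{ij}$ we have $p_3=|p_1|+|p_2|=(-1)^kp_1+(-1)^lp_2$, so $z_f=0$. By \eqref{eq:Psi} and (F0), the cross is the disjoint union of its closed subsets $\{x_\alpha\circ\gamma=0\}$, where $\alpha$ lies over $f$. As it is connected, there is a unique label $\alpha(i,j)$ over $f$ such that $x_{\alpha(i,j)}\circ\gamma$ vanishes on $C_{ij}$.

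Now compare Lemma \ref{lem:rules}(2) with \eqref{eq:angle} at the point $(i,j)$. The signs of $z_{a_k}$ and $z_{b_l}$ show that the last two entries of $\alpha(i,j)$ are $i$ and $j$ modulo $4$. So
\[
\alpha(i,j)=(\tau(i,j),i,j)
\]
for a map $\tau\colon\Z^2\to\T$, which is $N\Z^2$-periodic.

The crosses $C_{ij}$ and $C_{i+1,j}$ meet. By Lemma \ref{lem:rules}(1), their labels do not form a forbidden pair. So $(\tau(i,j),\tau(i+1,j))\in R_1$ by (F1). The vertical condition follows in the same way from (F2). Hence $\tau$ is a periodic tiling.

\medskip

Conversely, let $\tau$ be a tiling that is invariant under $N\Z^2$. We can assume that $4$ divides $N$. Let $Z'\to Z$ be the pullback of the covering $\R^2/N\Z^2\to\R^2/4\Z^2$ under $(\theta_1,\theta_2)$. On $Z'$ the two angles are defined modulo $N$.

For $f=f_{kl}$, consider the compact surface $D_f=\{z_f=0\}\subseteq Z'$. By \eqref{eq:facet}, each point of $D_f$ has a unique \emph{position} $(i,j)\in(\Z/N)^2$ such that $(i,j)\equiv(k,l)\bmod2$ and
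\[
|\theta_1-i|\leq\tfrac12,\qquad|\theta_2-j|\leq\tfrac12\qquad\text{in }\R/N\Z.
\]
The position is locally constant on $D_f$. Give a point in position $(i,j)$ the label $(\tau(i,j),i,j)\in\Lambda$. This decomposes $D_f$ into disjoint compact surfaces $D_\alpha$, possibly empty, one for each label $\alpha$ over $f$. They have two properties:
\begin{enumerate}
\item[(a)] if $\{\alpha,\beta\}$ is forbidden, then $D_\alpha\cap D_\beta=\emptyset$;
\item[(b)] if $\alpha\in\Lambda_s^\pm$, then $\pm z_s>0$ on $D_\alpha$.
\end{enumerate}
Property (b) follows from \eqref{eq:angle}. Property (a) is clear in case (F0). Suppose that $D_\alpha$ meets $D_\beta$, where $\alpha=(t,i,j)$ and $\beta=(t',i+1,j)$. At a common point, the two positions differ by an element of $\{-1,0,1\}^2$ that is congruent to $(1,0)$ modulo $4$. So they differ by $(1,0)$, and $(t,t')\in R_1$ because $\tau$ is a tiling. This settles (F1), and (F2) is similar.

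Each $D_\alpha$ is the zero set of a section of a real line bundle on $Z'$ that is transverse to the zero section. These finitely many line bundles become trivial on a finite covering $Y\to Z'$. So there are smooth functions $x_\alpha$ on $Y$ that have $0$ as a regular value and vanish exactly over $D_\alpha$.

For each $f=f_{kl}$, the functions $z_f$ and $\prod_{\alpha\text{ over }f}x_\alpha$ have the same zero set, and both have $0$ as a regular value. Their quotient is therefore smooth and nowhere zero. After absorbing it into one factor, we have
\[
z_f=\prod_{\alpha\text{ over }f}x_\alpha .
\]

It remains to define the other coordinates of $M$ as functions on $Y$. For $z_{c_k}$ take the coordinate of $Z$ with the same name. For each forbidden pair put $e_{\alpha\beta}=x_\alpha$ and $e_{\beta\alpha}=x_\beta$. Then $\eta_{\alpha\beta}=x_\alpha^2+x_\beta^2>0$ by (a).

Let $s\in\Sigma$. By (b), the compact set $\{g_s^\pm=0\}$ lies in $\{\pm z_s>0\}$. In particular, $g_s^\mp$ has no zero in $\{\pm z_s>0\}$. Choose a smooth function $\chi^\pm$ with support in $\{\pm z_s>0\}$ that equals $1$ near $\{g_s^\pm=0\}$. Put
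\[
v_s^\pm=\frac{\chi^\pm\sqrt{\pm z_s}}{g_s^\mp},\qquad
w_s=\frac{\left(1-(\chi^+)^2-(\chi^-)^2\right)z_s}{g_s^+g_s^-},
\]
where $v_s^\pm$ is zero outside $\{\pm z_s>0\}$. These functions are smooth on $Y$, since the numerator of $w_s$ vanishes near the zeros of its denominator. They satisfy \eqref{eq:Psi}.

We have thus defined a smooth map $\iota\colon Y\to M$ such that $\Psi\circ\iota$ is the covering $Y\to Z\subseteq W$, and such that all $\eta_{\alpha\beta}\circ\iota$ are positive. So $\iota(Y)\subseteq U$, and $\Phi\circ\iota$ is the covering map. Hence $\iota$ is a closed transversal.
\end{proof}

\section{Undecidability}\label{sec:undecidable}

We use the following periodic version of Berger's theorem \cite{Be}.

\begin{theorem}[Gurevich and Koryakov \cite{GK}, see also \cite{Je}]\label{thm:GK}
No algorithm decides whether a finite set of Wang tiles admits a periodic tiling of the plane.
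\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
From $\T$ one can compute the polynomial $F$ and a basis of the Lie algebra $\h$ of Section \ref{sec:tiles}, all with rational coefficients. By Proposition \ref{prop:action}, Theorem \ref{thm:realisation} applies with $V=0$ and $r=3$. Let $\g_\T$ be the resulting Lie algebra. It is completely solvable and has index $3$. By Theorem \ref{thm:tilings}, its dual contains a compact Poisson transversal if and only if $\T$ admits a periodic tiling. Theorem \ref{thm:GK} gives the last statement.
\end{proof}

\begin{corollary}\label{cor:tarski}
There is no computable sequence $(\varphi_n)$ of first-order formulas in the language of ordered fields such that, for every $n$, the real structure constants of an $n$-dimensional Lie algebra $\g$ satisfy $\varphi_n$ exactly when $\g^*$ contains a compact Poisson transversal.
\end{corollary}

\begin{proof}
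The first-order theory of the ordered field $\R$ is decidable \cite{Ta}. So such a sequence would give an algorithm, contrary to Theorem \ref{thm:main}.
\end{proof}

This excludes every criterion obtained from conditions on ranks, signatures and real parts of eigenvalues by quantifying over elements, covectors, subalgebras and ideals. The criteria in \cite[Example 1]{FM2} and in Proposition \ref{prop:families} are of this kind.

In the terminology of \cite{FM2}, a Poisson manifold has the \emph{HNPT property} if all its compact Poisson transversals are nontrivial in homology.

\begin{corollary}
The HNPT property is undecidable for linear Poisson structures with rational coefficients.
\end{corollary}

\begin{proof}
Every compact Poisson transversal in the vector space $\g_\T^*$ has dimension $3$, and so is null-homologous. Hence $\g_\T^*$ has the HNPT property if and only if $\T$ admits no periodic tiling.
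\end{proof}

\begin{remark}
In index $0$ a compact Poisson transversal always exists. Our construction leaves open whether the problem is decidable in index $1$ or $2$. It also says nothing about a fixed dimension, since $\dim\g_\T$ grows with $\T$.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:linearise}}\label{app}

Write $\lambda=\lambda_1$ and $c=c_1$. Computing $[\xi,\eta](x_1)$ for $\xi,\eta\in\h$ gives
\begin{equation}\label{eq:cocycle}
\lambda([\xi,\eta])=0,\qquad
c([\xi,\eta])=(\xi-\lambda(\xi))\,c(\eta)-(\eta-\lambda(\eta))\,c(\xi).
\end{equation}
Choose $d\geq1$ such that all $c(\xi)$ have degree at most $d$.

Let $y_1,\dots,y_m$ be linear coordinates on $V$. Let $\mathcal A=\R\langle y_1,\dots,y_m\rangle$ be the free associative algebra, and let $\mathcal A_k$ be its subspace of elements of degree at most $k$. Thus $\mathcal A_1$ is the space of affine functions on $V$. Each $\phi\in\mathcal A$ defines a polynomial function $v\mapsto\phi(v)$.

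For $\xi\in\h$, let $D_\xi$ be the derivation of $\mathcal A$ with $D_\xi y_i=\xi(y_i)\in\mathcal A_1$. It preserves each $\mathcal A_k$ and induces $\xi$ on polynomial functions. Checking on generators gives $[D_\xi,D_\eta]=D_{[\xi,\eta]}$.

Let $\sym\colon\R[V]\to\mathcal A$ be the symmetrisation map,
\[
\sym(a_1\cdots a_k)=\frac1{k!}\sum_{\nu\in S_k}a_{\nu(1)}\cdots a_{\nu(k)}.
\]
It is defined by this formula for linear functions $a_i$. The formula then also holds for affine functions, because $1$ is central. By the Leibniz rule,
\begin{equation}\label{eq:sym}
D_\xi\circ\sym=\sym\circ\,\xi .
\end{equation}

Put $V'=V\times\mathcal A_d$ and
\[
q(v,\phi,x_2,\dots,x_n)=(v,\phi(v),x_2,\dots,x_n).
\]
This is a submersion, and taking $\phi=x_1\cdot1$ gives a section.

For $\xi\in\h$, define a vector field $\tilde\xi$ on $V'\times\R^{n-1}$ as follows. It projects to the same vector field on $V$ as $\xi$. It satisfies $\tilde\xi(x_i)=\xi(x_i)\circ q$ for $i\geq2$. Its $\mathcal A_d$-component is
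\[
(\lambda(\xi)-D_\xi)\,\phi+\sym c(\xi).
\]
The derivative of the function $(v,\phi)\mapsto\phi(v)$ along $\tilde\xi$ is
\[
(D_\xi\phi)(v)+\lambda(\xi)\phi(v)-(D_\xi\phi)(v)+c(\xi)(v)=\xi(x_1)\circ q .
\]
So $\tilde\xi$ is $q$-related to $\xi$. In particular, $[\tilde\xi,\tilde\eta]$ and $\widetilde{[\xi,\eta]}$ have the same components along $V$ and along $x_2,\dots,x_n$. The $\mathcal A_d$-component of $[\tilde\xi,\tilde\eta]$ is
\[
-[D_\xi,D_\eta]\,\phi+(D_\xi-\lambda(\xi))\sym c(\eta)-(D_\eta-\lambda(\eta))\sym c(\xi).
\]
By \eqref{eq:cocycle} and \eqref{eq:sym}, this equals $-D_{[\xi,\eta]}\phi+\sym c([\xi,\eta])$. Hence $\xi\mapsto\tilde\xi$ preserves brackets.

Next let $\lie m=(\mathcal A_1/\R)\otimes\mathcal A_{d-1}$. For $a\otimes\psi\in\lie m$, let $\zeta_{a\otimes\psi}$ be the vector field with $\mathcal A_d$-component $(a-a(v))\,\psi$ and all other components zero. Extend this linearly to $\lie m$. These fields are affine, commute with each other, and are tangent to the fibres of $q$.

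The only nonzero component of $[\tilde\xi,\zeta_{a\otimes\psi}]$ is its $\mathcal A_d$-component, which is
\[
-(D_\xi a)(v)\,\psi+(D_\xi-\lambda(\xi))\big((a-a(v))\,\psi\big).
\]
By the Leibniz rule this means that
\[
[\tilde\xi,\zeta_{a\otimes\psi}]=\zeta_{D_\xi a\otimes\psi}+\zeta_{a\otimes(D_\xi-\lambda(\xi))\psi}.
\]
So the fields $\tilde\xi$ and $\zeta$ span a Lie algebra $\h'$. It is triangular over $V'$.

For each $v\in V$, the elements $y_i-y_i(v)$ are again free generators of $\mathcal A$. Therefore
\[
\mathcal A_d=\R\,1\oplus\bigoplus_{i=1}^m\,(y_i-y_i(v))\,\mathcal A_{d-1}.
\]
It follows that $a\otimes\psi\mapsto(a-a(v))\psi$ is an isomorphism from $\lie m$ onto $\{\phi\in\mathcal A_d\mid\phi(v)=0\}$. Thus the fields $\zeta$ frame $\ker Tq$, and $q$ is a split extension.

If $V\neq0$, then $\dim\lie m\geq d$, and $d$ can be increased at will. This proves (1).

For (2), assume that $\xi(y_i)\in\operatorname{span}(1,y_1,\dots,y_i)$ for all $\xi$ and $i$. Order the words in the $y_i$ first by length and then lexicographically. Then $D_\xi$ sends each word to a combination of itself and smaller words. As coordinates on $V'$, take $y_1,\dots,y_m$, followed by the coefficients of $\phi$ in decreasing order of the words. In these coordinates all fields $\tilde\xi$ and $\zeta$ have triangular form.

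All formulas above are explicit and defined over $\mathbb Q$, which proves (3).\qed

\begin{thebibliography}{99}

\bibitem{AH} A.~A'Campo-Neuen and J.~Hausen, \emph{Toric prevarieties and subtorus actions}, Geom. Dedicata \textbf{87} (2001), 35--64.

\bibitem{Be} R.~Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. \textbf{66} (1966).

\bibitem{BM} R.~Bott and J.~Milnor, \emph{On the parallelizability of the spheres}, Bull. Amer. Math. Soc. \textbf{64} (1958), 87--89.

\bibitem{BP} V.~M. Buchstaber and T.~E. Panov, \emph{Toric topology}, Mathematical Surveys and Monographs, vol.~204, Amer. Math. Soc., 2015.

\bibitem{CGG} J.-R. Chazottes, J.-M. Gambaudo and F.~Gautero, \emph{Tilings of the plane and Thurston semi-norm}, Geom. Dedicata \textbf{173} (2014), 129--142.

\bibitem{Fi} K.-H. Fieseler, \emph{On complex affine surfaces with $\mathbb C^+$-action}, Comment. Math. Helv. \textbf{69} (1994), 5--27.

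\bibitem{FM1} P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{The normal form theorem around Poisson transversals}, Pacific J. Math. \textbf{287} (2017), 371--391.

\bibitem{FM2} P.~Frejlich and I.~M\u{a}rcu\c{t}, \emph{The homology class of a Poisson transversal}, Int. Math. Res. Not. (2020), arXiv:1704.04724.

\bibitem{GKT} K.~Gr\"ochenig, E.~Kaniuth and K.~F. Taylor, \emph{Compact open sets in duals and projections in $L^1$-algebras of certain semi-direct product groups}, Math. Proc. Cambridge Philos. Soc. \textbf{111} (1992), 545--556.

\bibitem{GK} Yu.~Sh. Gurevich and I.~O. Koryakov, \emph{Remarks on Berger's paper on the domino problem}, Siberian Math. J. \textbf{13} (1972), 319--321.

\bibitem{Hi} G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2) \textbf{46} (1940), 231--248.

\bibitem{Je} E.~Jeandel, \emph{The periodic domino problem revisited}, Theoret. Comput. Sci. \textbf{411} (2010), 4010--4016.

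\bibitem{Jo} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, in: Algebraic $K$-theory I, Lecture Notes in Math., vol.~341, Springer, 1973, 293--316.

\bibitem{Ke} M.~Kervaire, \emph{Non-parallelizability of the $n$-sphere for $n>7$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{44} (1958), 280--283.

\bibitem{Ta} A.~Tarski, \emph{A decision method for elementary algebra and geometry}, 2nd ed., University of California Press, 1951.

\bibitem{We} A.~Weinstein, \emph{The local structure of Poisson manifolds}, J. Differential Geom. \textbf{18} (1983), 523--557.

\end{thebibliography}

\end{document}
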